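\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\cG}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\tw}{\mathsf{tw}}
\newcommand{\poly}{\mathsf{poly}}
\newcommand{\type}{\mathsf{type}}
\newcommand{\rank}{\mathsf{rank}}
\newcommand{\ful}{f_{\mathsf{ul}}}
\newcommand{\VD}{\textsc{Vertex Deletion to~$\cG$}}

\title{$k$-apices of minor-closed graph classes without flat walls}
\author{Claude}
\date{Autonomous unpublished manuscript}

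\begin{document}
\maketitle

\begin{abstract}
\noindent Fix a minor-closed graph class $\cG$. A graph is a \emph{$k$-apex} of $\cG$ if deleting at most $k$ of its vertices leaves a member of $\cG$. Sau, Stamoulis, and Thilikos showed that such a deletion set can be found in time $2^{\poly(k)}\cdot n^3$, and in time $2^{\poly(k)}\cdot n^2$ when $\cG$ excludes an apex graph. With Morelle, they later extended the quadratic bound to every $\cG$. We give a short proof of the quadratic bound for every $\cG$. Our main observation is that an irrelevant vertex can be found in any large grid minor that has no long jumps and few apices, however far from planar it is. A counting argument takes the place of the Flat Wall Theorem and of the topological rerouting of minor models. The dynamic programming step follows from the same lemma.
\end{abstract}

\section{Introduction}

A vertex deletion problem asks how many vertices must be removed from a graph in order to reach a given class $\cG$. If $k$ vertices suffice, the graph is called a \emph{$k$-apex} of $\cG$.

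\begin{center}
\fbox{\begin{minipage}{14cm}
\VD\\
\textbf{Input:} An $n$-vertex graph $G$ and an integer $k\geq 0$.\\
\textbf{Objective:} Output a set $S$ of at most $k$ vertices with $G\setminus S\in\cG$, or report that there is none.
\end{minipage}}
\end{center}

We consider minor-closed classes $\cG$, a setting that includes \textsc{Vertex Cover}, \textsc{Feedback Vertex Set}, and \textsc{Vertex Planarization}. The results of Robertson and Seymour~\cite{RS13,RS20} make the problem fixed-parameter tractable in $k$, but give no explicit dependence on $k$. Explicit bounds came first for classes of bounded treewidth~\cite{FLMS,KLP}, for planar graphs~\cite{MS,JLS}, and for graphs of bounded genus~\cite{KP}.

For arbitrary $\cG$, Sau, Stamoulis, and Thilikos~\cite{SST2} obtained the running time $2^{\poly(k)}\cdot n^3$, where the degree of $\poly$ depends on $\cG$. They also obtained $2^{\poly(k)}\cdot n^2$ for classes excluding an apex graph. Morelle, Sau, Stamoulis, and Thilikos~\cite{MSST} removed this restriction, and other modification operations are treated in~\cite{MST}. Recently, Gorsky, Seweryn, and Wiederrecht~\cite{GSW26} made the degree independent of $\cG$ by strengthening one lemma in the proof of~\cite{MSST}.

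These proofs rest on a long chain of results. The proof in~\cite{SST2} uses the Flat Wall Theorem~\cite{RS13,KTW}, with the renditions, tilts, and homogeneous flatness pairs of~\cite{SSTflat}. It imports an irrelevant vertex theorem and a branching lemma from~\cite{SST1}. The former relies on a rerouting theorem of Baste, Sau, and Thilikos~\cite{BST}, which in turn relies on the combing of linkages in an annulus~\cite{GST}. Instances of small treewidth are solved by the main algorithm of~\cite{BST}, whose analysis also needs protrusion decompositions.

\paragraph{Our results.} We prove the following theorem without using any link of this chain. It contains both main theorems of~\cite{SST2}, and its statement is that of~\cite{MSST}.

\begin{theorem}\label{thm:main}
For every minor-closed class $\cG$, \VD\ can be solved deterministically in time $2^{\poly(k)}\cdot n^2$, where $\poly$ is a polynomial that depends only on the maximum size of a minor-obstruction of $\cG$.
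\end{theorem}

Besides textbook facts and the finiteness of obstruction sets, we use Propositions~\ref{prop:sparse}--\ref{prop:vital}: the sparsity of minor-free graphs, their linear grid theorem, two standard treewidth algorithms, and the Unique Linkage Theorem. The last one is deep, and the earlier proofs need it as well. We apply it once, to a number of paths that does not depend on $k$.

\paragraph{Our techniques.} We keep the scheme of~\cite{SST2}: delete an irrelevant vertex or branch, until the treewidth is small. Instead of a flat wall we use a \emph{patch}, which is just a grid model in which distant branch sets are non-adjacent. Patches are found with Menger's theorem.

To show that a vertex is irrelevant, we cut a minor model along a small separator and replace its inner part by a piece of the patch. Menger's theorem links this piece to the separator, but in an unknown order. Controlling that order is the role of planarity and combing in earlier proofs. We leave it uncontrolled. Instead, we count the small graphs that complete a given piece to a graph outside $\cG$. This number is monotone and does not depend on the order of the boundary. If it is the same for a small piece and for a large piece around it, then all pieces squeezed between the two are interchangeable (Lemma~\ref{lem:irrelevant}). We are not aware of an earlier use of this argument for irrelevant vertices.

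Two further shortcuts complete the proof. A recurrence on balanced separations bounds the tables of the dynamic programming. A depth-first search order yields patches of small treewidth, with no need for iterative compression.

Several ideas are borrowed. Irrelevant vertices, and zooming in until an invariant stabilizes, come from~\cite{RS13}. Lemma~\ref{lem:patches} is a crude version of the jump-removal step in proofs of the Flat Wall Theorem~\cite{RS13,KTW,Chu}; rows and columns are also handled separately in~\cite{GSW25}. Lemma~\ref{lem:thin} is the standard extremal use of the Unique Linkage Theorem (compare~\cite{RS22,GST}). Passing to an annulus missed by the solution follows~\cite{MS,FLPSZ,SST1}. Bounding the tables by means of irrelevant vertices is the strategy of~\cite{BST}.

\paragraph{Organization of the paper.} Section~\ref{sec:prelim} contains the definitions and all quoted results. Section~\ref{sec:patches} constructs patches. Section~\ref{sec:aux} treats irrelevant vertices, branching, and small treewidth. Section~\ref{sec:algo} proves Theorem~\ref{thm:main}, and Section~\ref{sec:disc} discusses the bounds.

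\section{Definitions and preliminary results}\label{sec:prelim}

\subsection{Restating the problem}

We may assume that $\cG$ is neither empty nor the class of all graphs. By~\cite{RS20}, there is a finite non-empty set $\cF$ of graphs such that $G\in\cG$ if and only if no member of $\cF$ is a minor of $G$. We fix an upper bound $h\geq2$ on the number of vertices of the graphs in $\cF$. From now on, hidden constants and the polynomials denoted by $\poly$ may depend on $h$.

A \emph{solution} of $G$ is a set $S\subseteq V(G)$ with $G\setminus S\in\cG$. The graphs in $\cG$ have no $K_h$-minor, so a graph with a solution of size at most $k$ has no $K_{k+h}$-minor. A vertex $v$ is \emph{$k$-irrelevant} in $G$ if every inclusion-minimal solution of $G\setminus v$ of size at most $k$ is a solution of $G$.

\subsection{Preliminaries}

\paragraph{Basic concepts.} We write $[i,j]=\{i,\ldots,j\}$, $[j]=[1,j]$, and $\|x\|=\max\{|x_1|,|x_2|\}$ for $x\in\mathbb{Z}^2$. Graphs are finite and simple, and disjoint means vertex-disjoint. A vertex set is \emph{connected} if it induces a non-empty connected graph. A \emph{separation} of $G$ is a pair $(V_1,V_2)$ with $V_1\cup V_2=V(G)$ and no edge between $V_1\setminus V_2$ and $V_2\setminus V_1$. Its \emph{order} is $|V_1\cap V_2|$.

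A \emph{model} of $F$ in $G$ is a family of disjoint connected \emph{branch sets} $(B_u)_{u\in V(F)}$ with an edge between $B_u$ and $B_{u'}$ whenever $uu'\in E(F)$. Thus $F$ is a minor of $G$ exactly when it has a model in $G$. The \emph{grid} on a product of two integer intervals joins the points at Euclidean distance one. The \emph{$\gamma$-grid} is the grid on $[\gamma]^2$.

\begin{observation}\label{obs:link}
Let $Y$ and $Z$ be sets of $p$ vertices of a graph $J$. Suppose that $J$ contains $p$ disjoint paths starting in $Y$, $p$ disjoint paths starting in $Z$, and $p$ disjoint connected sets each meeting all these $2p$ paths. Then $J$ contains $p$ disjoint paths from $Y$ to $Z$.
\end{observation}

Indeed, a set of fewer than $p$ vertices misses a member of each of the three families. Hence it does not separate $Y$ from $Z$, and Menger's theorem applies.

\paragraph{Treewidth and minors.} We refer to~\cite{book} for tree decompositions and the treewidth $\tw(G)$. We use two standard facts.
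\begin{itemize}
\item[(T1)] Given pairwise intersecting connected sets, every tree decomposition has a bag meeting all of them.
\item[(T2)] For every $Z\subseteq V(G)$ there is a separation $(V_1,V_2)$ of order at most $\tw(G)+1$ such that $V_1\setminus V_2$ and $V_2\setminus V_1$ each contain at most $2|Z|/3$ vertices of $Z$.
\end{itemize}

\begin{proposition}[\cite{Kos,Tho}]\label{prop:sparse}
There is an integer $d$ such that, for every $t$, every $n$-vertex graph without a $K_t$-minor has at most $dt^2n$ edges.
\end{proposition}

\begin{proposition}[\cite{DH,KK}]\label{prop:grid}
There is an integer $g=g(h)$ such that, for every $\gamma$, every graph without a $K_h$-minor and of treewidth at least $g\gamma$ has the $\gamma$-grid as a minor.
\end{proposition}

\begin{proposition}[\cite{Bod,ADFST}]\label{prop:algo}
Given an $n$-vertex graph $G$ and an integer $\theta$, one can in time $2^{\cO(\theta^3)}\cdot n$ find a tree decomposition of width at most $\theta$ or report that $\tw(G)>\theta$. Given such a decomposition and a graph $F$, one can in time $2^{(\theta+|V(F)|)^{\cO(1)}}\cdot n$ find a model of $F$ in $G$ or report that there is none.\footnote{Isolated vertices of $F$ can be avoided by adding a universal vertex to both graphs.}
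\end{proposition}

\paragraph{Linkages.} A \emph{linkage} in a graph $J$ is a subgraph whose components are paths, possibly with one vertex. Its \emph{pattern} is the collection of the sets of endpoints of these paths. A linkage is \emph{vital} if it contains every vertex of $J$ and no other linkage in $J$ has the same pattern.

\begin{proposition}[Unique Linkage Theorem~\cite{RS21,KW}]\label{prop:vital}
There is a function $\ful:\mathbb{N}\to\mathbb{N}$ such that every graph with a vital linkage of at most $p$ paths has treewidth at most $\ful(p)$.
\end{proposition}

Throughout the paper we use $d$, $g$, and the two constants
\[
a=2dh^2\qquad\text{and}\qquad w=2\ful(4h^2)+2h^2+3.
\]

\subsection{Types and ranks}

A \emph{$p$-boundaried graph} is a pair $\bH=(H,Z)$, where the \emph{boundary} $Z$ is an ordered set of $p$ vertices of the graph $H$. For $p$-boundaried graphs $\bH$ and $\bK$, the graph $\bH\oplus\bK$ arises from their disjoint union by identifying the two boundaries in order. We write $\bH\preceq\bH'$ if $H$ has a model in $H'$ in which, for every $i\in[p]$, the branch set of the $i$-th boundary vertex of $\bH$ contains the $i$-th boundary vertex of $\bH'$. In that case $\bH\oplus\bK$ is a minor of $\bH'\oplus\bK$.

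A \emph{$p$-test} is a graph with vertex set $[p+j]$, for some $j\in[0,h]$, and with boundary $(1,\ldots,p)$. There are at most $2^{(p+h)^2}$ of them. For a $p$-boundaried graph $\bH$ we define
\[
\type(\bH)=\{\bC\mid \bC\text{ is a $p$-test and }\bH\oplus\bC\notin\cG\}
\qquad\text{and}\qquad \rank(\bH)=|\type(\bH)|.
\]
Types with different values of $p$ are regarded as different.

\begin{lemma}\label{lem:types}
Types and ranks have the following properties.
\begin{itemize}
\item[\rm(a)] The rank does not depend on the order of the boundary.
\item[\rm(b)] If $\bH\preceq\bH'$, then $\type(\bH)\subseteq\type(\bH')$.
\item[\rm(c)] Let $(H,Z)$ and $(H',Z)$ have the same type, and let $K$ be a graph that meets $H$ and $H'$ only within $Z$. Then $H\cup K\in\cG$ if and only if $H'\cup K\in\cG$. Moreover, $H\cup K$ and $H'\cup K$ have the same type for every boundary contained in $Z\cup V(K)$.
\item[\rm(d)] The type of an $n$-vertex $p$-boundaried graph of treewidth at most $\theta$ can be computed in time $2^{(\theta+p+h)^{\cO(1)}}\cdot n$.
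\end{itemize}
\end{lemma}

\begin{proof}
Reordering the boundary permutes the tests, which gives (a). Item (b) holds because $\cG$ is minor-closed. Item (d) follows from Proposition~\ref{prop:algo}, since gluing a test adds at most $p+h$ to the treewidth.

For (c), we may assume that $Z\subseteq V(K)$. Suppose that $H\cup K\notin\cG$. Choose $\bC\preceq(K,Z)$ with the fewest vertices such that $(H,Z)\oplus\bC\notin\cG$, and take a model of some $F\in\cF$ in this graph. Every non-boundary vertex of $\bC$ forms a branch set on its own, since otherwise we could delete it or contract it into a neighbor. So there are at most $h$ such vertices, and $\bC$ is a test up to renaming. Hence $(H',Z)\oplus\bC\notin\cG$, and therefore $H'\cup K\notin\cG$. The converse is symmetric. For the last statement of (c), apply the first one to the union of $K$ and a test placed on the new boundary.
\end{proof}

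\section{Patches}\label{sec:patches}

An \emph{$r$-patch} of $G$ is a model $B=(B_x)$ of the grid on $[-r,r]^2$ such that no edge of $G$ joins $B_x$ and $B_y$ when $\|x-y\|\geq2$. Its branch sets are called \emph{tiles}, and $V(B)$ is their union. An \emph{apex} of $B$ is a vertex outside $V(B)$ with a neighbor in some tile $B_x$ with $\|x\|<r$. The tiles may induce arbitrary connected graphs, and both diagonals of a square of the grid may be present.

We show that a large grid minor yields either a clique minor or many patches. The clique minor comes from the following routing lemma.

\begin{lemma}\label{lem:route}
Let $C_1,\ldots,C_{2t}$ be sets of at least $9t^6$ vertices of a grid, all at distance at least $t$ from its outermost rows and columns. Then there are $t$ disjoint paths in the grid and $t$ of the sets such that each of these paths meets each of these sets.
\end{lemma}

\begin{proof}
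Every $C_j$ meets at least $3t^3$ rows or at least $3t^3$ columns. By symmetry, assume that each of $C_1,\ldots,C_t$ meets $3t^3$ columns. Greedily choose vertices $c_{ij}\in C_j$, for $i,j\in[t]$, whose columns are pairwise more than $t$ apart. This is possible because each choice excludes at most $3t$ columns.

In the column of $c_{ij}$, take the segment of $t$ consecutive vertices in which $c_{ij}$ is the $i$-th from the top. Two successive segments have at least $t$ columns between them, so they can be joined there, in order, by $t$ disjoint paths: starting from the lower segment, the $i$-th path from the top climbs in the $i$-th column that it enters, and is horizontal elsewhere. Concatenating gives $t$ disjoint paths, the $i$-th of which contains $c_{i1},\ldots,c_{it}$.
\end{proof}

\begin{lemma}\label{lem:patches}
There are a function $\gamma(t,r,m)=\cO(t^8r^2\sqrt m)$ and an algorithm as follows.

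\smallskip\noindent
{\tt Find-Patches}$(G,t,r,m,W)$\\
\textbf{Input:} A graph $G$, integers $t,r,m\geq1$, and a model of the $\gamma(t,r,m)$-grid in $G$ whose branch sets have union $W$.\\
\textbf{Output:} Either a report that $K_t$ is a minor of $G$, or a set $A$ of $(trm)^{\cO(1)}$ vertices and $2|A|+m$ disjoint $r$-patches of $G$ such that
\begin{itemize}
\item[\rm(i)] each patch meets $W$, avoids $A$, and has all its apices in $A$, and
\item[\rm(ii)] each component of $G\setminus(A\cup W)$ meets at most one patch.
\end{itemize}
The running time is $(trm)^{\cO(1)}\cdot(n+|E(G)|)$.
\end{lemma}

\begin{proof}
We set
\[
q=72t^7,\qquad \nu=6q(2r+1)+\lceil\sqrt m\,\rceil,\qquad \lambda=(2r+1)\nu,\qquad \gamma(t,r,m)=t(\lambda+4).
\]
Call the given branch sets \emph{cells}. Select one edge of $G$ for each edge of the grid, and shrink each cell to a minimal tree containing its ends of selected edges. The trees and the selected edges form a graph $\hat W$ of maximum degree at most four. Shrinking $W$ only strengthens (i) and (ii), so we assume that $W=V(\hat W)$.

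Group the cells into \emph{blocks} $D_x$, $x\in[-1,\lambda+2]^2$, each the union of $t\times t$ cells. The block $D_x$ is \emph{inner} if $x\in[\lambda]^2$. A \emph{strip} is the union of the inner blocks of one row or of one column, so there are $2\lambda$ strips. For a strip $\Sigma$, let $\Sigma^+$ be the union of the blocks $D_y$ such that $\|x-y\|\leq1$ for some $D_x\subseteq\Sigma$. The set $W\setminus\Sigma^+$ is connected in $\hat W$, as $\Sigma^+$ is a rectangle that avoids the outermost blocks.

\paragraph{Removing long jumps.} For each strip $\Sigma$, form an auxiliary graph from $G$ by deleting $\Sigma^+\setminus\Sigma$ and contracting each cell of $\Sigma$ to a vertex, called a \emph{source}. With at most $q$ flow augmentations, find either $q$ disjoint paths from the sources to $W\setminus\Sigma^+$, or fewer than $q$ vertices meeting all such paths.

Suppose that we find the paths. We may assume that their internal vertices lie outside $W$. Mark their $q$ ends in $W\setminus\Sigma^+$, and root a spanning tree of $\hat W\setminus\Sigma^+$. A lowest subtree with at least $9t^6$ marks has at most $36t^6$ marks, by the degree bound. We can therefore cut off $2t$ such subtrees, one after another. Extend each subtree by the paths ending in it, without their sources. This gives $2t$ disjoint connected sets outside $\Sigma^+$, each adjacent to at least $9t^6$ cells of $\Sigma$. Lemma~\ref{lem:route}, applied to the grid of the cells of $\Sigma^+$, now yields a $K_{t,t}$-minor of $G$. Hence $K_t$ is a minor of $G$, and we report this.

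Otherwise we have a separator for every strip. Let $A$ be the union of these separators, with each source replaced by one vertex of its cell. Then $|A|\leq2\lambda q$. Call a block \emph{clean} if it is inner and avoids $A$. The following holds.
\begin{itemize}
\item[$(\ast)$] If $D_x$ is clean and $G\setminus A$ has a path from $D_x$ to $D_y$ with no internal vertex in $W$, then $\|x-y\|\leq1$.
\end{itemize}
Indeed, if $\|x-y\|\geq2$, then $D_y$ avoids $\Sigma^+$ for one of the two strips $\Sigma$ containing $D_x$, and the path misses the separator of that strip.

\paragraph{Forming the patches.} Assign each component of $G\setminus(A\cup W)$ that has a neighbor in $W\setminus A$ to one block containing such a neighbor. Let $B_x$ be the union of $D_x$ and the components assigned to it.

Suppose that $D_x$ is clean. Then $B_x$ is connected and avoids $A$. Consider an edge $uu'$ with $u\in B_x$ and $u'\notin A\cup B_x$. If $u'\notin W$, then $u\in D_x$, so the component of $u'$ has been assigned. Thus in all cases $u'$ lies in some $B_y$, and the edge $uu'$ extends, through at most one component, to a path as in $(\ast)$. Hence $\|x-y\|\leq1$.

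It follows that every square of $(2r+1)\times(2r+1)$ clean blocks gives an $r$-patch satisfying (i), and disjoint squares give disjoint patches satisfying (ii). Partition the inner blocks into $\nu^2$ squares of this size. At most $|A|$ of them meet $A$. Since $\nu^2-3|A|\geq\nu\bigl(\nu-6q(2r+1)\bigr)\geq m$, at least $2|A|+m$ squares remain.
\end{proof}

\section{Auxiliary algorithmic and combinatorial results}\label{sec:aux}

In Subsection~\ref{sub:irr} we find an irrelevant vertex in a patch with few apices. In Subsection~\ref{sub:branch} we show that many patches with many apices allow us to branch. In Subsection~\ref{sub:tw} we combine the two to handle graphs of small treewidth.

\subsection{Finding an irrelevant vertex}\label{sub:irr}

The next lemma is our only use of the Unique Linkage Theorem.

\begin{lemma}\label{lem:thin}
Let $G\notin\cG$ and let $R_1,\ldots,R_w$ be disjoint connected sets of $G$. Then $G$ has a subgraph $M\notin\cG$ that does not contain $w$ disjoint paths each meeting all of $R_1,\ldots,R_w$.
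\end{lemma}

\begin{proof}
Call an edge \emph{costly} unless both its ends lie in the same $R_i$. Choose a subgraph $M\notin\cG$ with the fewest costly edges and, subject to this, inclusion-minimal. Suppose that $M$ contains $w$ paths as in the statement.

By minimality, for some $F\in\cF$, the graph $M$ consists of disjoint trees $T_u$, $u\in V(F)$, and one connecting edge for each edge of $F$. Each leaf of a non-trivial tree is an end of a connecting edge. Let $X$ consist of the ends of the connecting edges and the vertices whose degree in their tree is not two. Then $|X|\leq2h^2$, and $M\setminus X$ consists of at most $|X|$ paths, each within one tree. Deleting from $M$ all edges incident with $X$ thus leaves a linkage $L$ of at most $4h^2$ paths, and every deleted edge joins two endpoints of paths of $L$. Adding the deleted edges to any linkage with the pattern of $L$ again gives a graph with an $F$-minor. Consequently, no linkage in $G$ with the pattern of $L$ has fewer costly edges than $L$.

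Let $J=L\cup G[R_1]\cup\cdots\cup G[R_w]$. Each $R_i$ is connected and meets $L$, so it can be partitioned into connected parts that each contain exactly one component of $L\cap G[R_i]$. Contract all these parts in $J$, and denote images by a star. Then $L^*$ is a linkage containing every vertex of $J^*$. Its edges correspond bijectively to the costly edges of $L$, which are all the costly edges of $J$.

Any other linkage in $J^*$ with the pattern of $L^*$ would omit an edge of $L^*$. Routing it through the contracted parts would give a linkage in $J$ with the pattern of $L$ and fewer costly edges. Hence $L^*$ is vital, and $\tw(J^*)\leq\ful(4h^2)$.

At least $w-2h^2$ of our $w$ paths avoid $X$, and so are subpaths of $L$. Their images $P^*$ are edge-disjoint subpaths of $L^*$, each with at least one edge. Thus a vertex lies on at most two of them. The sets $V(P^*)\cup R_i^*$ are connected and pairwise intersect. By (T1), every tree decomposition of $J^*$ has a bag that meets all the sets $R_i^*$ or all the paths $P^*$. This bag has at least $(w-2h^2)/2>\ful(4h^2)+1$ vertices, a contradiction.
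\end{proof}

We now prove the central lemma.

\begin{lemma}\label{lem:irrelevant}
There are a polynomial $r(k)$ and an algorithm as follows.

\smallskip\noindent
{\tt Find-Irrelevant-Vertex}$(G,k,\theta,B)$\\
\textbf{Input:} A graph $G$, integers $k,\theta\geq0$, and an $r(k)$-patch $B$ of $G$ with at most $a$ apices such that $\tw(G[V(B)])\leq\theta$.\\
\textbf{Output:} A vertex $v\in V(B)$ that is $k$-irrelevant in $G$.

\smallskip\noindent
The running time is $\poly(k)\cdot2^{\poly(\theta)}\cdot n$. Moreover, $v$ remains $k$-irrelevant if we add to $G$ new vertices, and edges with no end in $V(B)$.
\end{lemma}

\begin{proof}
We set
\[
c=(w+1)\,2^{a+(w+a+h)^2},\qquad \mu=(k+1)(2w+4),\qquad r=r(k)=w\mu^{c+1}.
\]
Let $A$ be the set of apices of $B$, in a fixed order, and let $G^-$ be $G$ without the edges having both ends in $A$. For each $\ell\in[w]$, fix a path in the union of the tiles $B_{(-r,\ell)},\ldots,B_{(r,\ell)}$ that traverses them one after another, from left to right. We call it the $\ell$-th \emph{rail}.

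For $s\geq w$ and $|e|+s\leq r$, the \emph{box} with center $(e,0)$ and radius $s$ is the union of the tiles $B_x$ with $\|x-(e,0)\|\leq s$. Let $y_\ell(Q)$ be the first vertex of the $\ell$-th rail in the box $Q$. For $p\in[0,w]$ and $A'\subseteq A$, let $\bG_{p,A'}(Q)$ be the graph $G^-[Q\cup A']$ with boundary $y_1(Q),\ldots,y_p(Q)$ followed by $A'$. If $Q'\subseteq Q$ are boxes, the rail segments from $y_\ell(Q)$ to $y_\ell(Q')$ show that $\bG_{p,A'}(Q')\preceq\bG_{p,A'}(Q)$. Thus each term of
\[
\Phi(Q)=\sum_{p\in[0,w]}\ \sum_{A'\subseteq A}\rank(\bG_{p,A'}(Q))
\]
is monotone under inclusion of boxes. Also, $0\leq\Phi(Q)\leq c$.

\paragraph{Choosing the vertex.} Start with $Q=V(B)$. As long as the current box $Q$, of radius $\mu s$ say, contains a box of radius $s$ with a smaller value of $\Phi$, move to that box. There are at most $c$ moves. We therefore stop at a box $Q$ of radius $\mu s$, with $s\geq w$, such that
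\begin{equation}\label{eq:stable}
\rank(\bG_{p,A'}(Q'))=\rank(\bG_{p,A'}(Q))\quad\text{for all $p$, all $A'$, and all boxes $Q'\subseteq Q$ of radius $s$.}
\end{equation}
Output any vertex $v$ of the central tile of $Q$. There are $\cO(r^2)$ boxes, so Lemma~\ref{lem:types}(d) gives the running time. The procedure inspects only edges with an end in $V(B)$, so the last statement of the lemma follows once we show that $v$ is $k$-irrelevant.

Translate the indices so that $Q$ has center $(0,0)$. For $i\in[0,\mu s]$, the \emph{ring} $R_i$ is the union of the tiles $B_x$ with $\|x\|=i$. It is connected, and we say that its vertices have \emph{level} $i$. Vertices outside $Q\cup A$ have level $\mu s+1$, and those in $A$ have no level. Since $B$ is a patch, the levels of adjacent vertices of $G\setminus A$ differ by at most one.

Let $S$ be an inclusion-minimal solution of $G\setminus v$ with $|S|\leq k$. Split $[\mu s]$ into $k+1$ intervals of $(2w+4)s$ levels. One of them, say $[\alpha,\beta]$, contains the level of no vertex of $S$. Obtain $S'$ from $S$ by discarding the vertices of level less than $\alpha$. We will show that $S'$ is a solution of $G$. It is then also a solution of $G\setminus v$, so $S'=S$ and we are done.

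Suppose instead that $G\setminus S'\notin\cG$. Let $A'=A\setminus S$, and let $Q'$ be the box with center $(-\alpha-s,0)$ and radius $s$. Its vertices have levels in $[\alpha,\alpha+2s]$.

\paragraph{Cutting a model.} As $s\geq w$, the interval $[\alpha+2s+1,\beta]$ contains $2w+1$ consecutive groups of $w$ levels. For $b\in[0,w]$, let $I_b$ be the union of the middle $2b+1$ groups. Apply Lemma~\ref{lem:thin} to $G\setminus S'$ and the $w$ rings with levels in $I_0$. Let $M\notin\cG$ be the resulting subgraph. Adding isolated vertices, we may assume that $V(M)\cap A=A'$.

Let $\kappa_b$ be the maximum number of disjoint paths in $M\setminus A$ from levels at most $\min I_b$ to levels at least $\max I_b$. Such paths meet every ring with level in $I_b$. Hence $w>\kappa_0\geq\cdots\geq\kappa_w\geq0$, and $\kappa_b=\kappa_{b+1}$ for some $b$. Call this value $p$ and write $I_b=[i,j]$. Then $I_{b+1}=[i-w,j+w]$ and
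\[
0<\alpha<\alpha+2s<i-w<i<j<j+w\leq\beta .
\]

By Menger's theorem, $M\setminus A$ has a separation $(V_1,V_2)$ of order $p$ such that $V_1$ contains all its vertices of level at most $i$, and $V_2$ all those of level at least $j$. Put $Z=V_1\cap V_2$. Since $\kappa_{b+1}=p$, the graph $M\setminus A$ has $p$ disjoint paths from $R_{i-w}$ to $R_{j+w}$ that use only levels in $[i-w,j+w]$. Each contains exactly one vertex of $Z$, which splits it into an \emph{inner half} in $V_1$ and an \emph{outer half} in $V_2$. Each also has a subpath from $R_i$ to $R_j$ using only levels in $[i,j]$, and this subpath meets $Z$. Hence $Z$ has its levels in $[i,j]$. It follows that all levels in $V_1$ are at most $j$ and all levels in $V_2$ are at least $i$. We write $M=M_1\cup M_2$, where
\[
M_1=(M\cap G^-)[V_1\cup A']\qquad\text{and}\qquad M_2=M[V_2\cup A'].
\]
We fix an arbitrary order on their common vertex set $\hat Z=Z\cup A'$.

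\paragraph{Linking inwards.} Apply Observation~\ref{obs:link} to the union of
\begin{itemize}
\item the $p$ inner halves,
\item for $\ell\in[p]$, the segment of the $\ell$-th rail going left from $y_\ell(Q')$ until it reaches $R_{i-1}$, and
\item the graphs induced by the rings $R_{i-w},\ldots,R_{i-1}$.
\end{itemize}
We obtain $p$ disjoint paths joining $y_1(Q'),\ldots,y_p(Q')$ to $Z$, in some order. They meet $Q'$ only in their first vertices, and they meet $V_2$ only in $Z$. Let $M_1'$ be the union of these paths and $G^-[Q'\cup A']$. Then $M_1'$ meets $M_2$ exactly in $\hat Z$, and its vertices outside $A'$ have levels in $[\alpha,j]$. Contracting the paths and using Lemma~\ref{lem:types}(a,b), we get
\begin{equation}\label{eq:in}
\rank(\bG_{p,A'}(Q'))\leq\rank(M_1',\hat Z).
\end{equation}

\paragraph{Linking outwards.} Now apply Observation~\ref{obs:link} to the union of
\begin{itemize}
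\item the $p$ outer halves,
\item for $\ell\in[p]$, the segment of the $\ell$-th rail going right from $y_\ell(Q)$ until it reaches $R_{j+1}$, and
\item the graphs induced by the rings $R_{j+1},\ldots,R_{j+w}$.
\end{itemize}
We obtain $p$ disjoint paths in $G[Q]$ joining $y_1(Q),\ldots,y_p(Q)$ to $Z$, in some order. Each of their vertices lies in $V_2$ or has level greater than $j$, so they meet $M_1\cup M_1'$ only in $Z$. As $M_1\cup M_1'$ is a subgraph of $G^-[Q\cup A']$, Lemma~\ref{lem:types}(a,b) gives
\begin{equation}\label{eq:out}
\rank(M_1\cup M_1',\hat Z)\leq\rank(\bG_{p,A'}(Q)).
\end{equation}

\paragraph{Counting.} By Lemma~\ref{lem:types}(b),
\[
\type(M_1',\hat Z)\subseteq\type(M_1\cup M_1',\hat Z).
\]
By \eqref{eq:stable}, \eqref{eq:in}, and \eqref{eq:out}, the set on the left is at least as large as the set on the right. Hence the two types are equal. The graph $(M_1\cup M_1')\cup M_2$ contains $M$, so it is not in $\cG$. By Lemma~\ref{lem:types}(c), neither is $M_1'\cup M_2$. But $M_1'\cup M_2$ avoids $S'$ and has no vertex of level less than $\alpha$. It is therefore a subgraph of $G\setminus(S\cup\{v\})\in\cG$, a contradiction.
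\end{proof}

\subsection{A combinatorial result for branching}\label{sub:branch}

\begin{lemma}\label{lem:branch}
Let $A\subseteq V(G)$, and suppose that $G\setminus A$ has $|A|+k+1$ disjoint connected sets, each with more than $a$ neighbors in $A$. Then every solution of $G$ of size at most $k$ meets $A$.
\end{lemma}

\begin{proof}
Suppose that such a solution $S$ avoids $A$. It also avoids $|A|+1$ of the sets. Contracting these, we find a minor of $G\setminus S$ with $2|A|+1$ vertices and more than $a(|A|+1)>dh^2(2|A|+1)$ edges. This contradicts Proposition~\ref{prop:sparse}.
\end{proof}

\subsection{Graphs of small treewidth}\label{sub:tw}

The obvious bound on the number of types is doubly exponential in the size of the boundary. The case $k=0$ of the previous lemmas removes one exponential.

\begin{lemma}\label{lem:count}
The number $T(p)$ of types of graphs with at most $p$ boundary vertices is $2^{\cO(p^3)}$.
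\end{lemma}

\begin{proof}
Graphs outside $\cG$ account for one type per boundary size, namely the set of all tests. Consider any other type, and let $\bH=(H,Z)$ be a boundaried graph of this type with the fewest vertices. Then $H\in\cG$.

We claim that $\tw(H)<g\cdot\gamma(h,r(0),p+1)=\cO(\sqrt p)$. Otherwise, Proposition~\ref{prop:grid} and Lemma~\ref{lem:patches} give a set $A$ and $2|A|+p+1$ disjoint $r(0)$-patches of $H$. At least $|A|+1$ of them avoid $Z$. The empty set is a solution of $H$, so by Lemma~\ref{lem:branch} one of these patches has at most $a$ apices. By Lemma~\ref{lem:irrelevant}, it contains a vertex $v$ that is $0$-irrelevant in $\bH\oplus\bC$ for every test $\bC$. Deleting $v$ thus preserves the type, contrary to the choice of $\bH$.

Take the separation $(V_1,V_2)$ given by (T2). For $i=1,2$, let $\bH_i$ be $H[V_i]$ with boundary $Z\cap V_i$, ordered as in $Z$, followed by $(V_1\cap V_2)\setminus Z$ in an order common to both. These boundaries have size at most $2p/3+\cO(\sqrt p)$, which is at most $3p/4$ once $p$ exceeds a constant $p_0$. By two applications of Lemma~\ref{lem:types}(c), the type of $\bH$ is determined by the types of $\bH_1$ and $\bH_2$, together with the positions in $Z$ of the vertices of $Z\cap V_1$ and of $Z\cap V_2$. Hence, for $p>p_0$,
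\[
T(p)\leq(p+1)\bigl(1+3^p\cdot T(\lfloor3p/4\rfloor)^2\bigr).
\]
So $\log T(p)\leq2\log T(\lfloor3p/4\rfloor)+\cO(p)$, while $\log T(p_0)$ is bounded by a constant. As $2\cdot(3/4)^3<1$, induction gives $\log T(p)=\cO(p^3)$.
\end{proof}

\begin{lemma}\label{lem:dp}
A minimum solution of a graph $G$ with $\tw(G)\leq\theta$ can be found in time $2^{\poly(\theta)}\cdot n^2$.
\end{lemma}

\begin{proof}
Fix an order of $V(G)$. Compute a rooted tree decomposition of width at most $\theta$ with $\cO(n)$ nodes, each having at most two children. Let $\chi(x)$ be the bag of a node $x$, and let $V_x$ be the union of the bags in its subtree. The \emph{signature} at $x$ of a set $S\subseteq V_x$ is the pair
\[
\bigl(S\cap\chi(x),\ \type(G[V_x]\setminus S,\ \chi(x)\setminus S)\bigr).
\]
By Lemma~\ref{lem:count}, there are $2^{\poly(\theta)}$ signatures at $x$. We compute a table of sets for each node, bottom-up. A \emph{candidate} at $x$ is a set $S\subseteq V_x$ such that $S\cap V_y$ is in the table of $y$ for every child $y$. We compute the signatures of all candidates with Lemma~\ref{lem:types}(d), and store one smallest candidate for each signature that occurs. There are $2^{\poly(\theta)}$ candidates per node, which gives the running time.

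We show by induction that, for every $S\subseteq V_x$, the table of $x$ has a set with the same signature and size at most $|S|$. For each child $y$ in turn, replace $S\cap V_y$ by the stored set with the same signature at $y$. This does not increase the size. It changes $S$ only within $V_y\setminus\chi(y)$, which is disjoint from $\chi(x)$ and from $V_{y'}$ for any other child $y'$. By Lemma~\ref{lem:types}(c), it preserves the signature at $x$. The result is a candidate, which completes the induction.

At the root, the signature of a set determines whether it is a solution. We return a smallest solution in the table of the root.
\end{proof}

\section{The general algorithm}\label{sec:algo}

\subsection{Ordering the vertices}

The algorithm scans the vertices in the postorder of a depth-first search. In this order, the scanned part is attached to the rest of the graph along a single path.

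\begin{observation}\label{obs:dfs}
Let $u_1,\ldots,u_n$ be the postorder of a depth-first search forest of $G$. For every $i$, the proper ancestors of $u_i$ form a possibly empty path within $\{u_{i+1},\ldots,u_n\}$. This path contains every vertex of $\{u_{i+1},\ldots,u_n\}$ that has a neighbor in $\{u_1,\ldots,u_i\}$.
\end{observation}

Indeed, if $u_ju_\ell$ is an edge with $j\leq i<\ell$, then $u_\ell$ is an ancestor of $u_j$. The descendants of $u_\ell$ form an interval of the order ending at $u_\ell$, so they include $u_i$.

\subsection{The algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We describe an algorithm {\tt Solve}$(G,k)$ that returns a minimum solution of $G$ if its size is at most $k$, and {\sf no} otherwise. If $k<0$, it returns {\sf no}. Otherwise we set
\[
t=k+h,\qquad r=r(k),\qquad \gamma=\gamma(t,r,k+2),\qquad \theta=g\gamma+k.
\]
All of these are bounded by polynomials in $k$.

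\paragraph{Step 1.} If $G$ has more than $dt^2n$ edges, return {\sf no}, which is correct by Proposition~\ref{prop:sparse}. Otherwise compute the order of Observation~\ref{obs:dfs} and set $U=\emptyset$.

In the next steps, vertices enter $U$ in this order, and only vertices of $U$ are deleted from $G$. Hence at all times $G\setminus U$ has a path $P$ containing every neighbor of $U$ outside $U$. We also maintain $\tw(G[U])\leq\theta+1$.

\paragraph{Step 2.} While $\tw(G[U])\leq\theta$ and $U\neq V(G)$, add the next vertex to $U$; the treewidth is tested with Proposition~\ref{prop:algo}. If now $U=V(G)$, solve the instance with Lemma~\ref{lem:dp} and stop.

\paragraph{Step 3.} Here $\tw(G[U])=\theta+1$. Use Proposition~\ref{prop:algo} to look for a model of the $\gamma$-grid in $G[U]$. If there is none, return {\sf no}. This is correct by Proposition~\ref{prop:grid}: for a solution $S$ with $|S|\leq k$, the graph $G[U\setminus S]$ would have no $K_h$-minor and treewidth at least $g\gamma$.

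Otherwise, let $W\subseteq U$ be the union of the branch sets and run {\tt Find-Patches}$(G,t,r,k+2,W)$. If it reports a $K_t$-minor, return {\sf no}. If not, we get a set $A$ and $2|A|+k+2$ patches.

The graph $P\setminus A$ has at most $|A|+1$ components, and they all avoid $W$. By Lemma~\ref{lem:patches}(ii), at most $|A|+1$ patches meet $P$. Every other patch is connected, meets $U$, and avoids $P$, so it lies inside $U$. We keep the patches inside $U$, of which there are at least $|A|+k+1$.

\paragraph{Step 4.} We distinguish two cases.

\medskip\noindent[{\sl Irrelevant vertex case}]. Some kept patch $B$ has at most $a$ apices. Run {\tt Find-Irrelevant-Vertex} on $(G,k,\theta+1,B)$, delete the resulting vertex $v$ from $G$ and from $U$, and go back to Step~2.

Deleting a vertex does not increase the minimum size of a solution. Since $v$ is $k$-irrelevant, a correct answer for $(G\setminus v,k)$ is therefore a correct answer for $(G,k)$.

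\medskip\noindent[{\sl Branching case}]. Every kept patch has more than $a$ apices. By Lemma~\ref{lem:branch}, every solution of size at most $k$ meets $A$. Call {\tt Solve}$(G\setminus x,k-1)$ for each $x\in A$. Among the calls that return a set $S_x$, take one with $|S_x|$ minimum and return $S_x\cup\{x\}$. If no call returns a set, return {\sf no}.

\medskip
It remains to bound the running time. Within one call, each vertex enters $U$ at most once and is deleted at most once. As $G$ has at most $dt^2n$ edges, each of these events costs time $2^{\poly(k)}\cdot n$. Lemma~\ref{lem:dp} is used at most once. So a call takes time $2^{\poly(k)}\cdot n^2$, not counting its recursive calls. The recursion has depth at most $k+1$ and branches into $|A|=\poly(k)$ calls. The total time is $2^{\poly(k)}\cdot n^2$.
\end{proof}

\section{Discussion and concluding remarks}\label{sec:disc}

\paragraph{The degree of the polynomial.} The degree in Theorem~\ref{thm:main} is at most an absolute constant times the number $c$ in the proof of Lemma~\ref{lem:irrelevant}. With the bound $\ful(p)=2^{p^{\cO(1)}}$ of Cavallaro et al.~\cite{CGKTW}, we get $c=2^{2^{h^{\cO(1)}}}$. The degree in~\cite{SST2} is also doubly exponential in a polynomial of $h$. Our proof does not give the class-independent degree of~\cite{GSW26}. The degree depends on $h$ only through the zooming that yields~\eqref{eq:stable}, and it would be interesting to avoid this loss without returning to flat walls.

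\paragraph{Small treewidth.} Lemma~\ref{lem:dp} is weaker than the bound $2^{\cO(\theta\log\theta)}\cdot n$ of~\cite{BST}, but it suffices for Theorem~\ref{thm:main}. We proved it because quoting~\cite{BST} would bring flat walls and combing back into the argument.

\begin{thebibliography}{99}\small

\bibitem{ADFST} I.~Adler, F.~Dorn, F.~V. Fomin, I.~Sau, and D.~M. Thilikos. Faster parameterized algorithms for minor containment. \emph{Theoret. Comput. Sci.} 412, 2011.

\bibitem{BST} J.~Baste, I.~Sau, and D.~M. Thilikos. Hitting minors on bounded treewidth graphs. IV. An optimal algorithm. \emph{SIAM J. Comput.} 52, 2023. arXiv:1907.04442.

\bibitem{Bod} H.~L. Bodlaender. A linear-time algorithm for finding tree-decompositions of small treewidth. \emph{SIAM J. Comput.} 25, 1996.

\bibitem{CGKTW} D.~Cavallaro, M.~Gorsky, S.~Kreutzer, D.~M. Thilikos, and S.~Wiederrecht. Optimal bounds for the $k$-disjoint paths problem. arXiv:2605.14902, 2026.

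\bibitem{Chu} J.~Chuzhoy. Improved bounds for the flat wall theorem. In \emph{SODA}, 2015.

\bibitem{book} M.~Cygan, F.~V. Fomin, {\L}.~Kowalik, D.~Lokshtanov, D.~Marx, M.~Pilipczuk, M.~Pilipczuk, and S.~Saurabh. \emph{Parameterized Algorithms}. Springer, 2015.

\bibitem{DH} E.~D. Demaine and M.~Hajiaghayi. Linearity of grid minors in treewidth with applications through bidimensionality. \emph{Combinatorica} 28, 2008.

\bibitem{FLMS} F.~V. Fomin, D.~Lokshtanov, N.~Misra, and S.~Saurabh. Planar $\cF$-deletion: approximation, kernelization and optimal FPT algorithms. In \emph{FOCS}, 2012.

\bibitem{FLPSZ} F.~V. Fomin, D.~Lokshtanov, F.~Panolan, S.~Saurabh, and M.~Zehavi. Hitting topological minors is FPT. In \emph{STOC}, 2020.

\bibitem{GST} P.~A. Golovach, G.~Stamoulis, and D.~M. Thilikos. Combing a linkage in an annulus. \emph{SIAM J. Discrete Math.} 37, 2023.

\bibitem{GSW25} M.~Gorsky, M.~T. Seweryn, and S.~Wiederrecht. Polynomial bounds for the graph minor structure theorem. arXiv:2504.02532, 2025.

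\bibitem{GSW26} M.~Gorsky, M.~T. Seweryn, and S.~Wiederrecht. The price of homogeneity is polynomial. arXiv:2602.01882, 2026.

\bibitem{JLS} B.~M.~P. Jansen, D.~Lokshtanov, and S.~Saurabh. A near-optimal planarization algorithm. In \emph{SODA}, 2014.

\bibitem{KK} K.~Kawarabayashi and Y.~Kobayashi. Linear min-max relation between the treewidth of an $H$-minor-free graph and its largest grid minor. \emph{J. Combin. Theory Ser. B} 141, 2020.

\bibitem{KTW} K.~Kawarabayashi, R.~Thomas, and P.~Wollan. A new proof of the flat wall theorem. \emph{J. Combin. Theory Ser. B} 129, 2018.

\bibitem{KW} K.~Kawarabayashi and P.~Wollan. A shorter proof of the graph minor algorithm: the unique linkage theorem. In \emph{STOC}, 2010.

\bibitem{KLP} E.~J. Kim, A.~Langer, C.~Paul, F.~Reidl, P.~Rossmanith, I.~Sau, and S.~Sikdar. Linear kernels and single-exponential algorithms via protrusion decompositions. \emph{ACM Trans. Algorithms} 12, 2016.

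\bibitem{KP} T.~Kociumaka and M.~Pilipczuk. Deleting vertices to graphs of bounded genus. \emph{Algorithmica} 81, 2019.

\bibitem{Kos} A.~V. Kostochka. Lower bound of the Hadwiger number of graphs by their average degree. \emph{Combinatorica} 4, 1984.

\bibitem{MS} D.~Marx and I.~Schlotter. Obtaining a planar graph by vertex deletion. \emph{Algorithmica} 62, 2012.

\bibitem{MSST} L.~Morelle, I.~Sau, G.~Stamoulis, and D.~M. Thilikos. Faster parameterized algorithms for modification problems to minor-closed classes. \emph{TheoretiCS} 3, 2024. arXiv:2210.02167.

\bibitem{MST} L.~Morelle, I.~Sau, and D.~M. Thilikos. Graph modification of bounded size to minor-closed classes as fast as vertex deletion. arXiv:2504.16803, 2025.

\bibitem{RS13} N.~Robertson and P.~D. Seymour. Graph minors. XIII. The disjoint paths problem. \emph{J. Combin. Theory Ser. B} 63, 1995.

\bibitem{RS20} N.~Robertson and P.~D. Seymour. Graph minors. XX. Wagner's conjecture. \emph{J. Combin. Theory Ser. B} 92, 2004.

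\bibitem{RS21} N.~Robertson and P.~D. Seymour. Graph minors. XXI. Graphs with unique linkages. \emph{J. Combin. Theory Ser. B} 99, 2009.

\bibitem{RS22} N.~Robertson and P.~D. Seymour. Graph minors. XXII. Irrelevant vertices in linkage problems. \emph{J. Combin. Theory Ser. B} 102, 2012.

\bibitem{SST1} I.~Sau, G.~Stamoulis, and D.~M. Thilikos. $k$-apices of minor-closed graph classes. I. Bounding the obstructions. \emph{J. Combin. Theory Ser. B} 161, 2023. arXiv:2103.00882.

\bibitem{SST2} I.~Sau, G.~Stamoulis, and D.~M. Thilikos. $k$-apices of minor-closed graph classes. II. Parameterized algorithms. \emph{ACM Trans. Algorithms} 18, 2022. arXiv:2004.12692.

\bibitem{SSTflat} I.~Sau, G.~Stamoulis, and D.~M. Thilikos. A more accurate view of the Flat Wall Theorem. arXiv:2102.06463, 2021.

\bibitem{Tho} A.~Thomason. The extremal function for complete minors. \emph{J. Combin. Theory Ser. B} 81, 2001.

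\end{thebibliography}

\end{document}
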